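\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}_s}
\newcommand{\hex}{\mathfrak{a}}

\title{Sharp Makai-Hayman inequalities for multiply connected sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35P15, 35R11, 52C15}
\keywords{Inradius, multiply connected sets, fractional Laplacian, Berezin-Li-Yau inequality, sharp constants, thinnest covering.}


\begin{document}

\begin{abstract}
We consider planar open sets with inradius $r$ and $n$ holes, possibly of infinite area. We prove that, below a universal multiple of $r^{-2}$, their Dirichlet eigenvalues obey the Berezin-Li-Yau inequality with the area replaced by that of $n$ regular hexagons of circumradius $r$. The constant is sharp and there is no remainder term. The same holds for the fractional Laplacian of order $1/2<s<1$, and for $n=0$ the statement reduces to the fractional Makai-Hayman inequality. We also determine the asymptotically sharp constant in the Croke-Osserman-Taylor inequality, both local and fractional, and show that the holes of almost optimal sets form an almost equilateral triangulation.
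\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
Let $\Omega\subset\R^2$ be an open set. We write $\lambda_1(\Omega)$ for the bottom of the spectrum of its Dirichlet-Laplacian and $r_\Omega$ for its {\it inradius}, the supremum of the radii of the disks it contains. A large inradius forces $\lambda_1(\Omega)$ to be small. The converse is false: by removing a discrete set of points we can make $r_\Omega$ as small as we like, without changing $\lambda_1(\Omega)$. Makai \cite{Ma} and Hayman \cite{Ha} discovered that topology is the only obstruction. For a simply connected set one has
\begin{equation}
\label{MH}
\lambda_1(\Omega)\ge \frac{1}{4\,r_\Omega^2}.
\end{equation}
Let us call {\it hole} of $\Omega$ a bounded connected component of $\R^2\setminus\Omega$, so that a domain of connectivity $n+1$ has $n$ holes. Osserman \cite{Os} extended \eqref{MH} to such domains, with a constant of order $n^{-2}$. The correct order $n^{-1}$ was found by Taylor \cite{Ta} and Croke \cite{Cr}. In Croke's version, the {\it Croke-Osserman-Taylor inequality} reads
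\begin{equation}
\label{COT}
\lambda_1(\Omega)\ge \frac{1}{2\,(n+1)\,r_\Omega^2},\qquad \mbox{ for } n\ge 1.
\end{equation}
These estimates have nonlocal counterparts. For $0<s\le 1$ and $j\ge 1$, set
\[
\E(u)=\int_{\R^2}|\xi|^{2s}\,|\widehat u(\xi)|^2\,d\xi,\qquad
\lambda_j^s(\Omega)=\inf_{\substack{X\subset C^\infty_0(\Omega)\\ \dim X=j}}\ \max_{u\in X\setminus\{0\}}\frac{\E(u)}{\|u\|^2_{L^2}},
\]
where $\widehat u$ is the unitary Fourier transform. Thus $\mathcal{E}_1$ is the Dirichlet integral. For $s<1$, the energy $\E$ is the squared Gagliardo-Slobodecki\u{\i} seminorm, multiplied by a constant comparable to $s\,(1-s)$. Bianchi and Brasco proved in \cite{BB1} that \eqref{MH} has an analogue for $\lambda_1^s$ if and only if $s>1/2$. In \cite{BB2} they obtained the analogue of \eqref{COT}, with a constant of the optimal order $n^{-s}$. Versions for Poincar\'e-Sobolev constants are due to Bozzola and Brasco \cite{BoB}.

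To the best of our knowledge, the sharp constant in \eqref{MH}, in \eqref{COT} and in their fractional analogues has not been determined, either for a fixed $n$ or in the limit $n\to\infty$. For $n=0$ and $s=1$, two-sided estimates can be found in \cite{BC}.

The situation is very different when the size of a set is measured by its area. For an open set $D$ of finite area we have the {\it Faber-Krahn inequality} (see \cite{BLP} for $s<1$)
\begin{equation}
\label{FK}
\lambda_1^s(D)\,|D|^s\ge \pi^s\,\lambda_1^s(B_1),
\end{equation}
where $B_1$ is the unit disk. We also have the {\it Berezin-Li-Yau inequality} (see \cite{Be,LY}, and \cite{La} for $s<1$)
\begin{equation}
\label{BLY}
\sum_{j\ge1}\big(\Lambda-\lambda_j^s(D)\big)_+\le L_s\,|D|\,\Lambda^{1+\frac1s},\qquad \mbox{ where } L_s=\frac{s}{4\,\pi\,(1+s)},
\end{equation}
valid for every $\Lambda>0$. Both are sharp.

\subsection{Goal of the paper and main results}
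We want to obtain sharp constants in terms of inradius and topology alone. We denote by $\mathcal{O}_n$ the class of non-empty open sets $\Omega\subset\R^2$ having finite inradius and at most $n$ holes. No regularity, connectedness or finiteness of the area is required. We set
\[
\hex=\frac{3\,\sqrt3}{2},
\]
the area of the regular hexagon inscribed in the unit circle. Our results express the following principle: at low energies, a set in $\mathcal{O}_n$ has no more spectrum than a set of area $\hex\,n\,r_\Omega^2$. In the case of \eqref{BLY}, this holds exactly and for every $n$.

\begin{teo}[Sharp trace inequality]
\label{teo:main}
There exists a universal constant $0<c_0<1$ with the following property. Let $1/2<s\le 1$, $n\ge 0$ and $\Omega\in\mathcal{O}_n$. Then
\begin{equation}
\label{main}
\sum_{j\ge1}\big(\Lambda-\lambda_j^s(\Omega)\big)_+\le L_s\,\big(\hex\,n\,r_\Omega^2\big)\,\Lambda^{1+\frac1s},\qquad \mbox{ for every } 0<\Lambda\le c_0\,\frac{2\,s-1}{r_\Omega^{2s}}.
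\end{equation}
For every $s$ and every admissible value of $\Lambda\,r_\Omega^{2s}$, the constant $\hex$ cannot be replaced by a smaller number independent of $n$.
\end{teo}

\begin{oss}
For $n=0$ the right-hand side vanishes, and \eqref{main} says that
\[
\lambda_1^s(\Omega)\,r_\Omega^{2s}\ge c_0\,(2\,s-1).
\]
This is the main theorem of \cite{BB1}, including the behaviour of its constant at both ends of the interval $(1/2,1)$. The case $n=0$ also shows that a restriction on $\Lambda$ is unavoidable. By the examples in \cite{BB1,BB2}, the threshold must be $O(2\,s-1)$ and nothing survives for $s\le 1/2$. For $n\ge 1$ we recover and improve the lower bound of \cite{BB2}, see Corollary \ref{coro:LY}.
\end{oss}

We now turn to individual eigenvalues. The relevant optimal constants are
\[
\mathcal{C}^s_j(n)=\inf_{\Omega\in\mathcal{O}_n}\lambda_j^s(\Omega)\,r_\Omega^{2s}
\qquad\mbox{ and }\qquad
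M_j^s=\inf\Big\{\lambda_j^s(D)\,|D|^s\,:\,D \mbox{ open},\ 0<|D|<+\infty\Big\}.
\]

\begin{teo}[Asymptotically sharp Croke-Osserman-Taylor inequality]
\label{teo:asym}
For every $1/2<s\le1$ and $j\ge 1$, we have
\[
\lim_{n\to\infty}(\hex\,n)^s\,\mathcal{C}_j^s(n)=M_j^s.
\]
In particular, by \eqref{FK},
\[
\lim_{n\to\infty}n^s\,\mathcal{C}_1^s(n)=\left(\frac{2\,\pi}{3\,\sqrt3}\right)^s\lambda_1^s(B_1).
\]
\end{teo}

For the Laplacian the last limit equals $2\,\pi\,j_{0,1}^2/(3\sqrt3)=6.99\dots$, to be compared with the value $1/2$ in \eqref{COT}. Here $j_{0,1}$ is the first positive zero of the Bessel function $J_0$. In this case we can give an explicit bound for every $n$.

\begin{teo}[Explicit bounds for the Laplacian]
\label{teo:explicit}
Let $R_n=\sqrt{\hex\,n/\pi}$. For every $n\ge0$ and $\Omega\in\mathcal{O}_n$, we have
\[
\lambda_1(\Omega)\ge \left(\frac{j_{0,1}}{R_n+5}\right)^2\frac{1}{r_\Omega^2}.
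\]
On the other hand, $\mathcal{C}_1^1(n)\le j_{0,1}^2/(R_n-1)^2$ for every $n\ge2$.
\end{teo}

\begin{oss}
We do not determine the sharp constant in \eqref{MH}, nor $\mathcal{C}_1^s(n)$ for any single value of $n$. The constant $c_0$ can be computed from the proof, but we make no attempt to optimize it. Observe also that for $s=1$ the analogue of \eqref{main} for the counting function would give $M_j^1\ge 4\,\pi\,j$, by Theorem \ref{teo:asym}. This is P\'olya's conjecture in the plane.
\end{oss}

\subsection{Method of proof}
Suppose that $r_\Omega=1$. We attach to $\Omega$ a potential $V$, which records the diameter of the largest nearby component of $\R^2\setminus\Omega$. It has two competing properties:
\begin{itemize}
\item[1.] where $V$ is small, the disks of radius $1+V$ centered at the holes cover the plane. Hence such a region $G$ has area at most $\hex\,n+C\int_G V$;
\vskip.2cm
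\item[2.] the energy of a function supported in $\Omega$ controls $\int V\,|u|^2$.
\end{itemize}
Point 1 is a form of Kershner's theorem on the thinnest covering \cite{Ke}. We prove it by counting triangles, as Bambah and Rogers did in \cite{BR}. Point 2 rests on Taylor's idea \cite{Ta} of projecting the complement on a coordinate axis, which is also used in \cite{BB2,BoB}. Together with a truncation argument, these two facts give Theorem \ref{teo:asym}.

Theorem \ref{teo:main} is more delicate, since it tolerates no error. The area of $G$ may exceed $\hex\,n$, and eigenfunctions leak out of $G$. We cannot pay for this with a fraction of the energy, as this would spoil the constant. We use instead two quantities which are discarded in the argument of Li and Yau \cite{LY}: the defect in Bessel's inequality, and the energy carried by the frequencies with $|\xi|^{2s}>\Lambda$. We show that their sum dominates both the excess of area and a nonlocal perimeter of $G$. The latter then pays for the leakage.

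The use of high frequencies alone to control small obstacles is borrowed from the theory of the Fermi gas \cite{LSS}. Lower bounds for the discarded terms appear, in other forms, in \cite{FLLS,KVW}.

For Theorem \ref{teo:explicit} we follow the level set method of Makai and Osserman. The new ingredient is a Bonnesen-type inequality in which each hole costs exactly $\hex\,r_\Omega^2$.

\subsection{Plan of the paper}
Section \ref{sec:2} collects the notation and a few elementary facts. The potential $V$ is constructed in Section \ref{sec:3}. The three theorems are proved in Sections \ref{sec:4}, \ref{sec:5} and \ref{sec:6}. In Section \ref{sec:7} we deduce bounds for all the eigenvalues and for the Cheeger constant, and we describe the holes of almost optimal sets. Appendix \ref{app} contains the Bonnesen-type inequality.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
The open disk with center $x$ and radius $R$ is $B_R(x)$, and $B_R=B_R(0)$. We write $|E|$, $P(E)$, $1_E$ and $E^c$ for the area, perimeter, indicator function and complement of $E$. Functions may be complex-valued. The norm and the scalar product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We denote by $\widetilde W^{s,2}_0(\Omega)$ the closure of $C^\infty_0(\Omega)$ in $W^{s,2}(\R^2)$. The letter $C$ stands for a universal constant, which may change from line to line. In particular, $C$ does not depend on $s$ or $c_0$.

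We fix $\chi\in C^\infty_0(B_2)$ with $0\le\chi\le1$ and $\chi\equiv1$ on $B_1$. For $\tau>0$, we define $S_\tau u$ by
\[
\widehat{S_\tau u}(\xi)=\chi(\xi/\tau)\,\widehat u(\xi).
\]

\subsection{Technical tools}
A triangle with circumradius $R$ has area at most $\hex\,R^2/2$, with equality only if it is equilateral.

Let $Z\subset\R^2$ be a finite set, not contained in a line. A {\it Delaunay triangulation} of $Z$ is a triangulation of its convex hull, with set of vertices $Z$, such that the open disk circumscribed to each triangle contains no point of $Z$. We will use the following facts (see \cite[Chapter 9]{dB}):
\begin{itemize}
\item a Delaunay triangulation exists, and it has fewer than $2\,\#Z$ triangles;
\item if $a,b\in Z$ and the closed disk with diameter $[a,b]$ contains no other point of $Z$, then $[a,b]$ is an edge of every Delaunay triangulation.
\end{itemize}

Let $\mathbb{T}$ be the equilateral triangular lattice with side $\sqrt3$. The regular hexagons of circumradius $1$ centered at its points tile the plane. Points have zero capacity for $W^{1,2}(\R^2)$, hence also for $W^{s,2}(\R^2)$. Thus, for every bounded open set $D$,
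\begin{equation}
\label{lattice}
r_{D\setminus\mathbb{T}}\le1\qquad\mbox{ and }\qquad \lambda_j^s(D\setminus\mathbb{T})=\lambda_j^s(D).
\end{equation}
By comparing areas, we also see that
\begin{equation}
\label{count}
B_R\setminus\mathbb{T}\ \mbox{ has at most }\ \frac{\pi\,(R+1)^2}{\hex}\ \mbox{ holes}.
\end{equation}

The threshold $s=1/2$ enters through the next lemma.

\begin{lemma}
\label{lm:1d}
Let $1/2<s\le1$. For every Schwartz function $g$ on $\R$, we have
\[
\sum_{i\in\Z}\max_{[i,i+1]}|g|^2\le C\,\|g\|^2+\frac{C}{2\,s-1}\int_\R|\xi|^{2s}\,|\widehat g|^2\,d\xi.
\]
\end{lemma}
\begin{proof}
The left-hand side is the square of a norm $\|g\|_*$. By the Fundamental Theorem of Calculus, $\|g\|_*^2\le\|g\|^2+2\,\|g\|\,\|g'\|$ for every $g\in W^{1,2}(\R)$. Write $g=\sum_{k\ge0}g_k$, where $\widehat g_0$ is the restriction of $\widehat g$ to $\{|\xi|\le1\}$ and $\widehat g_k$ is its restriction to $\{2^{k-1}<|\xi|\le2^k\}$. The series converges uniformly and $\|g_k\|_*^2\le 3\cdot2^k\,\|g_k\|^2$. Therefore
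\[
\|g\|_*\le\sqrt3\,\|g\|+\sqrt3\,\Big(\sum_{k\ge1}2^{-k(2s-1)}\Big)^\frac12\Big(\sum_{k\ge1}2^{2sk}\,\|g_k\|^2\Big)^\frac12.
\]
The first sum is at most $C/(2\,s-1)$ and the second is at most $4\int|\xi|^{2s}|\widehat g|^2\,d\xi$.
\end{proof}

The second lemma says that an indicator function cannot be close to a function with bounded spectrum, unless its boundary is small.

\begin{lemma}
\label{lm:set}
Let $G\subset\R^2$ have finite measure and let $\varrho>0$. Set
\[
\omega(z)=\|1_G(\cdot+z)-1_G\|^2\qquad\mbox{ and }\qquad \mathcal{P}=\sup_{|z|\le1/\varrho}\omega(z).
\]
Then
\begin{equation}
\label{subadd}
\omega(z)\le(1+\varrho\,|z|)\,\mathcal{P},\qquad\mbox{ for every } z\in\R^2,
\end{equation}
and
\begin{equation}
\label{lowhigh}
\frac{1}{C\,\varrho^2}\int_{\{|\xi|\le\varrho\}}|\xi|^2\,|\widehat{1_G}|^2\,d\xi\le\mathcal{P}\le12\int_{\{|\xi|>\varrho\}}|\widehat{1_G}|^2\,d\xi.
\end{equation}
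\end{lemma}
\begin{proof}
The number $\omega(z)$ is also the $L^1$ norm of $1_G(\cdot+z)-1_G$. Thus $\omega$ is subadditive, which gives \eqref{subadd}.

Let $|z|\le1/\varrho$ and $t(\xi)=|e^{iz\cdot\xi}-1|^2$, so that $\omega(z)=\int t\,|\widehat{1_G}|^2\,d\xi$. For $|\xi|\le\varrho$ we have $|z\cdot\xi|^2/C\le t(\xi)\le1$. The choices $z=(1/\varrho,0)$ and $z=(0,1/\varrho)$ give the first inequality in \eqref{lowhigh}.

Since $|e^{2iz\cdot\xi}-1|^2=4\,t-t^2$, the inequality $\omega(2z)\le2\,\omega(z)$ can be rewritten as
\[
\omega(z)\le\int_{\R^2}(t^2-t)\,|\widehat{1_G}|^2\,d\xi.
\]
We have $t^2-t\le0$ for $|\xi|\le\varrho$, and $t^2-t\le12$ everywhere. This gives the second inequality.
\end{proof}

\section{A weighted Poincar\'e inequality}
\label{sec:3}

In this section $1/2<s\le1$ and $\Omega\in\mathcal{O}_n$ has $r_\Omega=1$. Thus every point of the plane is at distance at most $1$ from $K=\R^2\setminus\Omega$. We pick one point in each hole and call $Z$ the resulting set.

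We partition the plane into the squares $Q=\nu+[0,1)^2$, with $\nu\in\Z^2$. Let $x_Q$ be the center of $Q$ and let $Q^*$ be the concentric square with side $11$. We define
\[
\delta_Q=\min\Big\{1,\ \sup\big\{\mathrm{diam}\,\Gamma\,:\,\Gamma \mbox{ is a component of } K \mbox{ which meets } B_4(x_Q)\big\}\Big\},
\]
and
\[
V=\sum_Q\delta_Q\,1_Q.
\]

\begin{lemma}[Area estimate]
\label{lm:area}
If $\delta_Q<1$, then $Q$ lies in the interior of the convex hull of $Z$, and every Delaunay triangle which meets $Q$ has circumradius at most $1+\delta_Q$. Moreover, if $G$ is a union of squares with $\delta_Q<1$, then $G$ is bounded and
\begin{equation}
\label{area}
|G|\le\hex\,n+C_0\int_G V\,dx,\qquad\mbox{ with } C_0=240.
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in Q$ and $|y-x|\le2$. There is a point of $K$ at distance at most $1$ from $y$. It belongs to $B_4(x_Q)$, so its component is a hole with diameter at most $\delta_Q$. Hence
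\[
\mathrm{dist}(y,Z)\le1+\delta_Q<2.
\]
It follows that every open disk with radius larger than $1+\delta_Q$, whose closure contains $x$, must meet $Z$. Indeed, by a homothety centered at $x$ we may shrink the disk so that its radius lies in $(1+\delta_Q,2]$, and then take for $y$ its center. In particular, $Z$ meets every open half-plane having $x$ on its boundary. This proves the first two claims and the boundedness of $G$.

We may assume $G\ne\emptyset$, and we fix a Delaunay triangulation. A triangle which meets $Q\subset G$ has area at most
\[
\frac{\hex}{2}\,(1+\delta_Q)^2\le\frac{\hex}{2}+4\,\delta_Q,
\]
and it is contained in $B_5(x_Q)$. Since $50\,\pi/\hex<61$, at most $60$ of these triangles have area larger than $\hex/2$. The set $G$ is covered by the triangles which meet it, and there are fewer than $2\,n$ of them. Thus
\[
|G|\le2\,n\,\frac{\hex}{2}+\sum_{Q\subset G}60\cdot4\,\delta_Q,
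\]
which is \eqref{area}.
\end{proof}

In the next estimate we keep track separately of a slowly varying part $f$, whose contribution is local, and of a remainder $g$.

\begin{lemma}[Energy estimate]
\label{lm:energy}
Let $u\in C^\infty_0(\Omega)$ and write $u=f+g$, with $f,g$ Schwartz functions. For every family $\mathcal{F}$ of squares of the partition, we have
\begin{equation}
\label{energy}
\sum_{Q\in\mathcal{F}}\delta_Q\int_Q|u|^2\,dx\le C\sum_{Q\in\mathcal{F}}\int_{Q^*}|\nabla f|^2\,dx+C\,\|g\|^2+\frac{C}{2\,s-1}\,\E(g).
\end{equation}
In particular,
\begin{equation}
\label{energy2}
\int_{\R^2}V\,|u|^2\,dx\le\frac{C}{2\,s-1}\int_{\R^2}\min\big\{|\xi|^2,|\xi|^{2s}\big\}\,|\widehat u|^2\,d\xi.
\end{equation}
\end{lemma}
\begin{proof}
Fix $Q$ with $\delta_Q>0$ and write $Q^*=I_1\times I_2$. Some component of $K$ contains a point $z\in B_4(x_Q)$ and has diameter larger than $\delta_Q/2$. By the boundary bumping theorem for continua, it contains a compact connected subset of $\overline{B_{\delta_Q/4}(z)}\subset Q^*$ which joins $z$ to the boundary of this disk. The projection of this subset on one of the axes, say the first, is an interval $I\subset I_1$ of length at least $\delta_Q/6$.

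Let $\overline f$ be the average of $f$ on $Q^*$. For every $x_1\in I$, the function $f+g$ vanishes somewhere on $\{x_1\}\times I_2$. Therefore
\[
\begin{split}
|\overline f|^2&\le2\,\sup_{I_2}|f(x_1,\cdot)-\overline f|^2+2\,\sup_{I_2}|g(x_1,\cdot)|^2\\
&\le C\int_{I_2}\big(|f-\overline f|^2+|\nabla f|^2\big)\,dx_2+2\,\sup_{I_2}|g(x_1,\cdot)|^2.
\end{split}
\]
We integrate over $I$ and use the Poincar\'e-Wirtinger inequality on $Q^*$. Whichever axis was selected, we get
\[
\delta_Q\,|\overline f|^2\le C\int_{Q^*}|\nabla f|^2\,dx+C\,\gamma_Q,\qquad\mbox{ where }
\gamma_Q=\int_{I_1}\sup_{x_2\in I_2}|g|^2\,dx_1+\int_{I_2}\sup_{x_1\in I_1}|g|^2\,dx_2.
\]
Since $u=\overline f+(f-\overline f)+g$ and $\delta_Q\le1$, this yields
\[
\delta_Q\int_Q|u|^2\,dx\le C\int_{Q^*}|\nabla f|^2\,dx+C\,\gamma_Q.
\]
The squares $Q^*$ have bounded overlap. By applying Lemma \ref{lm:1d} on each horizontal and vertical line, and then Plancherel's identity, we obtain
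\[
\sum_Q\gamma_Q\le C\,\|g\|^2+\frac{C}{2\,s-1}\,\E(g).
\]
This proves \eqref{energy}. To get \eqref{energy2}, we take all the squares and $f=S_1u$. Then $\widehat f$ is supported in $\{|\xi|\le2\}$, where $|\xi|^2\le2\,|\xi|^{2s}$, and $\widehat g$ is supported in $\{|\xi|\ge1\}$.
\end{proof}

By combining the two lemmas, we see that the Makai-Hayman inequality holds with a constant independent of $n$, up to a weight of total mass $\hex\,n$.

\begin{prop}[Weighted Poincar\'e inequality]
\label{prop:weight}
There is a measurable function $m:\R^2\to[0,1]$ such that $\int_{\R^2} m\,dx\le\hex\,n$ and
\[
\int_\Omega(1-m)\,|u|^2\,dx\le\frac{C}{2\,s-1}\,\E(u),\qquad\mbox{ for every } u\in C^\infty_0(\Omega).
\]
\end{prop}
\begin{proof}
Take $m=(1-C_0V)_+$. The bound on its integral is \eqref{area} for $G=\{V<1/C_0\}$. Since $1-m\le C_0V$, the inequality follows from \eqref{energy2}.
\end{proof}

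\section{Proof of Theorem \ref{teo:main}}
\label{sec:4}

By scaling, we assume $r_\Omega=1$. We write $\Lambda=\kappa^{2s}$. The hypothesis gives $\kappa\le1$ and
\begin{equation}
\label{small}
\kappa^2\le\Lambda\le c_0\,(2\,s-1)\le c_0.
\end{equation}
The constant $c_0$ will be subject to finitely many universal smallness conditions. We set
\[
G=\left\{V<\frac{1}{8\,C_0}\right\},
\]
and define $\omega$ and $\mathcal{P}$ as in Lemma \ref{lm:set}, with $\varrho=4\,\kappa$. We also set
\[
b(\xi)=\big(\Lambda-|\xi|^{2s}\big)_+\qquad\mbox{ and }\qquad H(u)=\int_{\R^2}\big(|\xi|^{2s}-\Lambda\big)_+\,|\widehat u|^2\,d\xi,
\]
and call $\mathsf{B}$ the Fourier multiplier with symbol $b$. Observe that
\begin{equation}
\label{b}
0\le b\le\Lambda,\qquad \frac{1}{4\,\pi^2}\int_{\R^2}b\,d\xi=L_s\,\Lambda\,\kappa^2,\qquad L_s\ge\frac{1}{12\,\pi}.
\end{equation}
Let $u_1,\dots,u_J\in C^\infty_0(\Omega)$ be orthonormal in $L^2$, and put
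\[
\mathcal{H}=\sum_{j=1}^JH(u_j),\qquad \mathcal{N}=\sum_{j=1}^J\int_{G^c}|u_j|^2\,dx.
\]
The infimum of $\sum_{j=1}^J\E(u_j)$ over such families is $\sum_{j=1}^J\lambda_j^s(\Omega)$. Hence \eqref{main} will follow from
\begin{equation}
\label{goal}
\Sigma:=\sum_{j=1}^J\big(\Lambda-\E(u_j)\big)=\sum_{j=1}^J\langle\mathsf{B}u_j,u_j\rangle-\mathcal{H}\le L_s\,\Lambda\,\kappa^2\,\hex\,n.
\end{equation}
We prove \eqref{goal} in four steps. A fifth step deals with sharpness.

\vskip.2cm\noindent
{\bf Step 1: approximating $1_G$ is expensive.} For $w\in C^\infty_0(\Omega)$, we set
\[
\mathcal{R}(w)=\|w-1_G\|^2+\frac{1}{8\,\Lambda}\int_{\{|\xi|>4\kappa\}}|\xi|^{2s}\,|\widehat w|^2\,d\xi.
\]
We claim that
\begin{equation}
\label{onebody}
\mathcal{R}(w)\ge|G|-\hex\,n+\frac{\mathcal{P}}{96}.
\end{equation}
For $|\xi|>4\,\kappa$ we have $|\xi|^{2s}\ge4\,\Lambda$. Thus the second inequality in \eqref{lowhigh} gives
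\begin{equation}
\label{PR}
\mathcal{P}\le24\,\|w-1_G\|^2+24\int_{\{|\xi|>4\kappa\}}|\widehat w|^2\,d\xi\le48\,\mathcal{R}(w).
\end{equation}
By the first inequality in \eqref{lowhigh}, together with \eqref{PR} and \eqref{small},
\[
\int_{\{|\xi|\le4\kappa\}}|\xi|^2\,|\widehat w|^2\,d\xi\le32\,\kappa^2\,\|w-1_G\|^2+C\,\kappa^2\,\mathcal{P}\le C\,\Lambda\,\mathcal{R}(w).
\]
The integral of $|\xi|^{2s}|\widehat w|^2$ on the remaining frequencies is at most $8\,\Lambda\,\mathcal{R}(w)$. From \eqref{energy2} we then get
\[
\int_{\R^2}V\,|w|^2\,dx\le\frac{C\,\Lambda}{2\,s-1}\,\mathcal{R}(w)\le C\,c_0\,\mathcal{R}(w).
\]
By the definition of $G$, for $c_0$ small enough it follows that
\[
C_0\int_GV\,dx\le2\,C_0\int_GV\,|w-1|^2\,dx+2\,C_0\int_GV\,|w|^2\,dx\le\Big(\frac14+C\,c_0\Big)\mathcal{R}(w)\le\frac12\,\mathcal{R}(w).
\]
Thanks to \eqref{area}, we obtain $|G|-\hex\,n\le\mathcal{R}(w)/2$. Together with \eqref{PR}, this proves \eqref{onebody}.

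\vskip.2cm\noindent
{\bf Step 2: the contribution of $G$.} Let $e_\xi(x)=e^{i\xi\cdot x}$ and let
\[
U_\xi=\sum_{j=1}^J\langle1_G\,e_\xi,u_j\rangle\,u_j
\]
be the orthogonal projection of $1_G\,e_\xi$ on the span of $u_1,\dots,u_J$. Then
\begin{equation}
\label{LY}
\sum_{j=1}^J\big\langle\mathsf{B}(1_Gu_j),1_Gu_j\big\rangle=\frac{1}{4\,\pi^2}\int_{\{|\xi|\le\kappa\}}b(\xi)\,\|U_\xi\|^2\,d\xi.
\end{equation}
The function $w_\xi=e_{-\xi}\,U_\xi$ belongs to $C^\infty_0(\Omega)$, and by Pythagoras' Theorem
\[
\|U_\xi\|^2=|G|-\|w_\xi-1_G\|^2.
\]
Moreover, $\widehat{w_\xi}(\eta)=\widehat{U_\xi}(\eta+\xi)$. If $|\xi|\le\kappa$ and $|\eta|>4\,\kappa$, we have
\[
|\eta+\xi|^{2s}-\Lambda\ge\left(\Big(\frac34\Big)^{2s}-\Big(\frac14\Big)^{2s}\right)|\eta|^{2s}\ge\frac14\,|\eta|^{2s}.
\]
Hence $\mathcal{R}(w_\xi)\le\|w_\xi-1_G\|^2+H(U_\xi)/(2\,\Lambda)$, and \eqref{onebody} gives
\begin{equation}
\label{Uxi}
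\|U_\xi\|^2\le\hex\,n-\frac{\mathcal{P}}{96}+\frac{H(U_\xi)}{2\,\Lambda},\qquad\mbox{ for every }|\xi|\le\kappa.
\end{equation}
In order to integrate the last term, we fix $\eta$ and write
\[
\widehat{U_\xi}(\eta)=\langle1_G\,e_\xi,F_\eta\rangle,\qquad\mbox{ where } F_\eta=\sum_{j=1}^J\overline{\widehat{u_j}(\eta)}\,u_j.
\]
Plancherel's identity in the variable $\xi$ and orthonormality give
\[
\frac{1}{4\,\pi^2}\int_{\R^2}|\widehat{U_\xi}(\eta)|^2\,d\xi=\|1_G\,F_\eta\|^2\le\sum_{j=1}^J|\widehat{u_j}(\eta)|^2.
\]
Thus $(4\,\pi^2)^{-1}\int H(U_\xi)\,d\xi\le\mathcal{H}$. We now insert \eqref{Uxi} in \eqref{LY} and use \eqref{b}. We obtain
\begin{equation}
\label{inside}
\sum_{j=1}^J\big\langle\mathsf{B}(1_Gu_j),1_Gu_j\big\rangle\le L_s\,\Lambda\,\kappa^2\Big(\hex\,n-\frac{\mathcal{P}}{96}\Big)+\frac{\mathcal{H}}{2}.
\end{equation}

\vskip.2cm\noindent
{\bf Step 3: the interaction between $G$ and its complement.} For every $\Phi\in L^2(\R^2)$ and $\nu\in\R^2$, Bessel's inequality and \eqref{subadd} give
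\begin{equation}
\label{HS}
\begin{split}
\sum_{j=1}^J\int_{G^c+\nu}|\Phi*(1_Gu_j)|^2\,dx&\le\int_{G^c+\nu}\int_G|\Phi(x-y)|^2\,dy\,dx\le\int_{\R^2}|\Phi(z)|^2\,\omega(z-\nu)\,dz\\
&\le\mathcal{P}\int_{\R^2}|\Phi(z)|^2\,\big(1+4\,\kappa\,|z-\nu|\big)\,dz.
\end{split}
\end{equation}
The convolution kernel of $\mathsf{B}$ is $\Lambda\,\kappa^2\,k_s(\kappa\,z)$, where $k_s$ is the kernel of the multiplier $(1-|\xi|^{2s})_+$. This symbol is $2$-Lipschitz and supported in the unit disk. Therefore $\int(1+|z|^2)\,|k_s|^2\,dz\le C$, and \eqref{HS} with $\nu=0$ yields
\[
\sum_{j=1}^J\int_{G^c}|\mathsf{B}(1_Gu_j)|^2\,dx\le C\,\Lambda^2\,\kappa^2\,\mathcal{P}.
\]
We split $u_j=1_Gu_j+1_{G^c}u_j$. By the Cauchy-Schwarz inequality and $b\le\Lambda$, we get
\[
\sum_{j=1}^J\langle\mathsf{B}u_j,u_j\rangle\le\sum_{j=1}^J\big\langle\mathsf{B}(1_Gu_j),1_Gu_j\big\rangle+C\,\Lambda\,\sqrt{\kappa^2\,\mathcal{P}\,\mathcal{N}}+\Lambda\,\mathcal{N}.
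\]
We use \eqref{inside} for the first term and Young's inequality for the second. Recalling that $L_s\ge1/(12\,\pi)$, we arrive at
\begin{equation}
\label{almost}
\Sigma\le L_s\,\Lambda\,\kappa^2\,\hex\,n-\frac{L_s}{192}\,\Lambda\,\kappa^2\,\mathcal{P}-\frac{\mathcal{H}}{2}+C\,\Lambda\,\mathcal{N}.
\end{equation}

\vskip.2cm\noindent
{\bf Step 4: the mass outside $G$.} We introduce the intermediate frequency $\tau=\kappa^{3/4}$. For $c_0$ small, we have $2\,\kappa\le\tau\le1$. Let $f_j=S_\tau u_j$ and $g_j=u_j-f_j$. On the support of $\widehat{g_j}$ we have $|\xi|\ge\tau$, and thus $\tau^{2s}\le|\xi|^{2s}\le2\,(|\xi|^{2s}-\Lambda)$. Hence
\[
\tau^{2s}\,\|g_j\|^2\le\E(g_j)\le2\,H(u_j).
\]
We apply \eqref{energy} to the squares contained in $G^c$, for which $\delta_Q\ge1/(8\,C_0)$, and sum over $j$. This gives
\begin{equation}
\label{N}
\mathcal{N}\le C\sum_{\nu}\sum_{j=1}^J\int_{G^c+\nu}|\nabla f_j|^2\,dx+C\Big(\frac{1}{\tau^{2s}}+\frac{1}{2\,s-1}\Big)\mathcal{H},
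\end{equation}
where $\nu$ ranges over $\Z^2\cap[-5,5]^2$.

We have $\nabla f_j=\Phi*u_j$, where $\Phi(z)=\tau^3\,\Phi_1(\tau z)$ and $\Phi_1$ is a fixed vector-valued Schwartz function. The corresponding symbol has modulus at most $2\,\tau$, so that
\[
\sum_{j=1}^J\|\Phi*(1_{G^c}u_j)\|^2\le4\,\tau^2\,\mathcal{N}.
\]
On the other hand, by \eqref{HS} and $\kappa\le\tau\le1$,
\[
\sum_{j=1}^J\int_{G^c+\nu}|\Phi*(1_Gu_j)|^2\,dx\le C\,\mathcal{P}\int_{\R^2}|\Phi(z)|^2\,(1+\tau\,|z|)\,dz\le C\,\tau^4\,\mathcal{P}=C\,\kappa^3\,\mathcal{P}.
\]
Thus the first term on the right-hand side of \eqref{N} is at most $C\,\tau^2\mathcal{N}+C\,\kappa^3\,\mathcal{P}$. For $c_0$ small, $C\,\tau^2\mathcal{N}$ can be absorbed on the left. Since $\Lambda/\tau^{2s}=\kappa^{s/2}\le\kappa^{1/4}$, we obtain
\[
\Lambda\,\mathcal{N}\le C\,\kappa\,\big(\Lambda\,\kappa^2\,\mathcal{P}\big)+C\,\big(\kappa^\frac14+c_0\big)\,\mathcal{H}.
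\]
By \eqref{small} we have $\kappa\le\sqrt{c_0}$. Hence, for $c_0$ small enough, the last term in \eqref{almost} is dominated by the two negative ones. This proves \eqref{goal}, and thus \eqref{main}.

\vskip.2cm\noindent
{\bf Step 5: sharpness.} Fix $\Lambda>0$ and take $\Omega=B_R\setminus\mathbb{T}$, which has inradius $1$ for $R\ge2$. By \eqref{lattice}, scaling and Weyl's law for the disk (see \cite{BG} for $s<1$), we have
\[
\sum_{j\ge1}\big(\Lambda-\lambda_j^s(\Omega)\big)_+=(1+o(1))\,L_s\,\pi\,R^2\,\Lambda^{1+\frac1s},\qquad\mbox{ as } R\to+\infty.
\]
By \eqref{count}, the number $n$ of holes satisfies $\hex\,n\le(1+o(1))\,\pi\,R^2$. Thus $\hex$ cannot be lowered. \qed

\section{Proof of Theorem \ref{teo:asym}}
\label{sec:5}

We fix $s$ and $j$. The lower bound relies on the following lemma, which turns a weight into a set.

\begin{lemma}
\label{lm:trunc}
Let $\Omega_n\in\mathcal{O}_n$ be such that $r_{\Omega_n}=1$ and $\lambda_j^s(\Omega_n)\to0$. Let $A_n>0$ and let $m_n:\R^2\to[0,1]$ be measurable. Suppose that, for a constant $C_*$ independent of $n$,
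\[
\int_{\R^2}m_n\,dx\le A_n\qquad\mbox{ and }\qquad\int_{\Omega_n}(1-m_n)\,|u|^2\,dx\le C_*\,\E(u),\quad\mbox{ for every } u\in C^\infty_0(\Omega_n).
\]
Then $\liminf_{n\to\infty}A_n^s\,\lambda_j^s(\Omega_n)\ge M_j^s$.
\end{lemma}
\begin{proof}
We drop the index $n$ and write $\lambda=\lambda_j^s(\Omega)$. By letting $\Lambda\searrow0$ in \eqref{main}, we see that $\lambda>0$. The same inequality shows that the spectrum below $c_0\,(2\,s-1)$ is discrete. Thus for $n$ large there are real orthonormal eigenfunctions $\phi_1,\dots,\phi_j\in\widetilde W^{s,2}_0(\Omega)$, with eigenvalues $\lambda_1^s(\Omega),\dots,\lambda_j^s(\Omega)$. We set $\phi=(\phi_1,\dots,\phi_j)$, and extend $\|\cdot\|^2$ and $\E$ to vector-valued functions by summing over the components. By density, there is $u\in C^\infty_0(\Omega;\R^j)$ with
\[
\|u-\phi\|\le\lambda\qquad\mbox{ and }\qquad\E(u)\le\E(\phi)+\lambda^2.
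\]
Let $v:(0,+\infty)\to[0,+\infty)$ be the decreasing rearrangement of $|u|$. Since $0\le m\le1$ and $\int m\,dx\le A$, we have $\int m\,|u|^2\,dx\le\int_0^Av^2\,d\sigma$. Consequently
\[
\int_A^{+\infty}v^2\,d\sigma\le\int_\Omega(1-m)\,|u|^2\,dx\le C_*\,(j\,\lambda+\lambda^2)=o(1).
\]
We fix $\varepsilon>0$ and set
\[
t=v\big((1+\varepsilon)\,A\big),\qquad D=\{|u|>t\},\qquad\widetilde u=(|u|-t)_+\,\frac{u}{|u|}.
\]
The set $D\subset\Omega$ is open and bounded, and $|D|\le(1+\varepsilon)\,A$. The function $\widetilde u$ is obtained by composing $u$ with a $1$-Lipschitz map of $\R^j$. Hence $\E(\widetilde u)\le\E(u)$, by the representation of $\E$ as a Dirichlet integral or a Gagliardo-Slobodecki\u{\i} seminorm. The components of $\widetilde u$ are Lipschitz and vanish outside $D$, so they belong to $\widetilde W^{s,2}_0(D)$. Since $\varepsilon\,A\,t^2\le\int_A^{(1+\varepsilon)A}v^2\,d\sigma$, we have
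\[
\|\widetilde u-u\|^2=\int_0^{+\infty}\min\{v,t\}^2\,d\sigma\le\frac{1+\varepsilon}{\varepsilon}\int_A^{+\infty}v^2\,d\sigma=o(1).
\]
Therefore $\|\widetilde u-\phi\|=o(1)$. By testing the equation of $\phi_i$ with $\widetilde u_i-\phi_i$, we get
\[
\E(\widetilde u-\phi)=\E(\widetilde u)-\E(\phi)-2\sum_{i=1}^j\lambda_i^s(\Omega)\,\langle\phi_i,\widetilde u_i-\phi_i\rangle\le\lambda^2+2\,\sqrt j\,\lambda\,\|\widetilde u-\phi\|=o(\lambda).
\]
Thus, uniformly with respect to the unit vector $\alpha\in\R^j$,
\[
\|\alpha\cdot\widetilde u\|\ge1-o(1)\qquad\mbox{ and }\qquad\E(\alpha\cdot\widetilde u)\le(1+o(1))\,\lambda.
\]
This shows that $\lambda_j^s(D)\le(1+o(1))\,\lambda$, and so $M_j^s\le(1+o(1))\,(1+\varepsilon)^s\,A^s\,\lambda$. We conclude by letting $n\to\infty$ and then $\varepsilon\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:asym}]
The number $\lambda_j^s$ is defined through compactly supported functions. Hence the infimum $M_j^s$ does not change if we only admit finite unions of open disks. Let $D$ be such a set, let $0<\varepsilon<1$ and define $t_n>0$ by $|t_nD|=(1-\varepsilon)\,\hex\,n$. The set $(t_nD)\setminus\mathbb{T}$ has $(1-\varepsilon+o(1))\,n$ holes, so it belongs to $\mathcal{O}_n$ for $n$ large. By \eqref{lattice},
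\[
(\hex\,n)^s\,\mathcal{C}_j^s(n)\le(\hex\,n)^s\,\lambda_j^s(t_nD)=\frac{\lambda_j^s(D)\,|D|^s}{(1-\varepsilon)^s}.
\]
Thus $\limsup_{n\to\infty}(\hex\,n)^s\,\mathcal{C}_j^s(n)\le M_j^s$.

For the converse, choose $\Omega_n\in\mathcal{O}_n$ with $r_{\Omega_n}=1$ and $\lambda_j^s(\Omega_n)\le\mathcal{C}_j^s(n)+n^{-2}$. By the first part, $\lambda_j^s(\Omega_n)\to0$. It is now enough to apply Lemma \ref{lm:trunc} with $A_n=\hex\,n$ and the weights given by Proposition \ref{prop:weight}.
\end{proof}

\section{Proof of Theorem \ref{teo:explicit}}
\label{sec:6}

The upper bound follows by taking $B_{R_n-1}\setminus\mathbb{T}$ and using \eqref{lattice} and \eqref{count}. For the lower bound, we assume $r_\Omega=1$ and set
\[
A=\hex\,n=\pi\,R_n^2,\qquad k=\frac{j_{0,1}}{R_n+5}<\frac12.
\]
Let $u\in C^\infty_0(\Omega)$ be real-valued and let $v$ be the decreasing rearrangement of $|u|$. By Sard's Theorem, the set $\{|u|>t\}$ is smooth for almost every $t>0$. By the isoperimetric inequality and Proposition \ref{prop:bonnesen}, if its area is $\sigma$ then its perimeter is at least
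\[
I(\sigma)=\max\big\{\sqrt{4\,\pi\,\sigma},\ \sigma-A\big\}.
\]
The classical proof of the P\'olya-Szeg\H{o} principle through the Coarea Formula (see \cite{Tal}), with $I$ in place of the Euclidean isoperimetric profile, then gives
\begin{equation}
\label{PS}
\int_\Omega|\nabla u|^2\,dx\ge\int_0^{+\infty}I(\sigma)^2\,|v'|^2\,d\sigma,\qquad\int_\Omega|u|^2\,dx=\int_0^{+\infty}v^2\,d\sigma.
\end{equation}
For every $\sigma_0\ge A$, by expanding the square $((\sigma-A)\,v'+v/2)^2$ and integrating by parts, we get
\begin{equation}
\label{hardy}
\int_{\sigma_0}^{+\infty}(\sigma-A)^2\,|v'|^2\,d\sigma\ge\frac14\int_{\sigma_0}^{+\infty}v^2\,d\sigma+\frac{\sigma_0-A}{2}\,v(\sigma_0)^2.
\end{equation}
If $n=0$, we take $\sigma_0=0$ and obtain $\lambda_1(\Omega)\ge1/4>k^2$.

Let now $n\ge1$. We choose
\[
\varrho=1+\sqrt{1+R_n^2},\qquad\sigma_0=\pi\,\varrho^2,\qquad\mbox{ so that }\quad\sigma_0-A=2\,\pi\,\varrho.
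\]
Since $R_n>0.9$, we have $2\,\varrho\ge4.69$ and $R_n+5-\varrho\ge3.55$. In particular, $\Psi(x)=J_0(k\,|x|)$ is a positive solution of $-\Delta\Psi=k^2\,\Psi$ on $\overline{B_\varrho}$.

The function $y(t)=\sqrt t\,J_0(t)$ solves $y''=-(1+1/(4\,t^2))\,y$. Thus it is concave on $(0,j_{0,1})$ and vanishes at $j_{0,1}$, which gives $y'(t)/y(t)\ge-1/(j_{0,1}-t)$. On $\partial B_\varrho$ we deduce that
\[
-\frac{\partial_\nu\Psi}{\Psi}\le\frac{1}{R_n+5-\varrho}+\frac{1}{2\,\varrho}\le\frac{1}{3.55}+\frac{1}{4.69}<\frac12.
\]
Let $u^\star(x)=v(\pi\,|x|^2)$. By expanding $\int_{B_\varrho}\Psi^2\,|\nabla(u^\star/\Psi)|^2\,dx\ge0$ and integrating by parts, we obtain
\[
\int_0^{\sigma_0}4\,\pi\,\sigma\,|v'|^2\,d\sigma=\int_{B_\varrho}|\nabla u^\star|^2\,dx\ge k^2\int_0^{\sigma_0}v^2\,d\sigma-\pi\,\varrho\,v(\sigma_0)^2.
\]
When we add this to \eqref{hardy}, the boundary terms cancel. By \eqref{PS} we conclude that $\lambda_1(\Omega)\ge k^2$. \qed

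\section{Some consequences}
\label{sec:7}

We start with the form of Theorem \ref{teo:main} which corresponds to the inequality of Li and Yau.

\begin{coro}[Bounds for all the eigenvalues]
\label{coro:LY}
Let $1/2<s\le1$, $n\ge1$ and $\Omega\in\mathcal{O}_n$. For every $j\ge1$, we have
\[
\lambda_j^s(\Omega)\ge\frac1j\sum_{i=1}^j\lambda_i^s(\Omega)\ge\frac{1}{1+s}\,\min\left\{\Big(\frac{4\,\pi\,j}{\hex\,n}\Big)^s,\ c_0\,(2\,s-1)\right\}\frac{1}{r_\Omega^{2s}}.
\]
\end{coro}
\begin{proof}
Assume $r_\Omega=1$ and let $\Lambda$ be the minimum above. Then $L_s\,\hex\,n\,\Lambda^{1/s}\le s\,j/(1+s)$, and \eqref{main} gives
\[
j\,\Lambda-\sum_{i=1}^j\lambda_i^s(\Omega)\le\frac{s}{1+s}\,j\,\Lambda.\qedhere
\]
\end{proof}

\begin{oss}
For $j=1$ the constant is of order $\min\{n^{-s},2\,s-1\}$, while in \cite{BB2} the two quantities are multiplied. For $j=n$ we get $\lambda_n^s(\Omega)\,r_\Omega^{2s}\ge c_0\,(2\,s-1)/2$. Thus the number of eigenvalues which violate a Makai-Hayman bound is controlled by the topology, much as for the small eigenvalues of hyperbolic surfaces \cite{OR}.
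\end{oss}

Next we show that the triangular pattern of our examples is forced.

\begin{coro}[Almost optimal sets]
Let $1/2<s\le1$ and $j\ge1$. Let $\Omega_n\in\mathcal{O}_n$ be such that
\[
r_{\Omega_n}=1\qquad\mbox{ and }\qquad\lim_{n\to\infty}(\hex\,n)^s\,\lambda_j^s(\Omega_n)=M_j^s.
\]
Pick one point in each hole of $\Omega_n$. For $n$ large, these points are not collinear. For every $\varepsilon>0$, any of their Delaunay triangulations has $(2-o(1))\,n$ triangles whose three sides have length between $\sqrt3-\varepsilon$ and $\sqrt3+\varepsilon$, and only $o(n)$ other triangles.
\end{coro}
\begin{proof}
Fix $0<\eta<1$ and let $G_n=\{V_n<\eta\}$, where $V_n$ is the potential of $\Omega_n$. By \eqref{energy2}, we can apply Lemma \ref{lm:trunc} with $m_n=1_{G_n}$ and $A_n=|G_n|+1$. Since $M_j^s>0$, we obtain
\[
|G_n|\ge(1-o(1))\,\hex\,n.
\]
By Lemma \ref{lm:area}, the points are not collinear and $G_n$ is covered by Delaunay triangles with circumradius at most $1+\eta$.

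Let us call {\it regular} the triangles with sides as in the statement, and let $N_n$ be their number. By compactness, there is $0<\theta<\hex/2$ depending on $\varepsilon$ only such that, for all small $\eta$, a non-regular triangle with circumradius at most $1+\eta$ has area at most $\hex/2-\theta$. There are fewer than $2\,n$ triangles in total, hence
\[
(1-o(1))\,\hex\,n\le N_n\,\frac{\hex}{2}\,(1+\eta)^2+(2\,n-N_n)\Big(\frac{\hex}{2}-\theta\Big).
\]
This gives $\theta\,(2\,n-N_n)\le(3\,\eta+o(1))\,\hex\,n$. Since $\eta$ is arbitrary, we get $2\,n-N_n=o(n)$.
\end{proof}

Finally, we consider the {\it Cheeger constant} $h(\Omega)$. Here this is the infimum of $P(E)/|E|$ among non-empty smooth open sets $E\Subset\Omega$.

\begin{coro}[Cheeger constant]
For every $n\ge0$ and $\Omega\in\mathcal{O}_n$, we have
\[
h(\Omega)\ge\frac{2}{1+\sqrt{1+R_n^2}}\,\frac{1}{r_\Omega}.
\]
The constant is asymptotically sharp as $n\to\infty$.
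\end{coro}
\begin{proof}
With the notation of Section \ref{sec:6}, we have $I(\sigma)/\sigma\ge\sqrt{4\,\pi/\sigma}\ge2/\varrho$ for $\sigma\le\sigma_0$, and $I(\sigma)/\sigma\ge1-A/\sigma_0=2/\varrho$ for $\sigma\ge\sigma_0$. This proves the inequality. For sharpness, observe that $h(B_{R_n-1}\setminus\mathbb{T})=2/(R_n-1)$.
\end{proof}

\appendix

\section{A Bonnesen-type inequality}
\label{app}

We measure the sides of a triangle by means of the function
\[
\psi(\ell)=\int_0^\ell\sqrt{1-\frac{t^2}{4}}\,dt\le\ell,\qquad\mbox{ for } 0\le\ell\le2.
\]
If we set $\varphi(\theta)=\theta+\sin\theta\,\cos\theta$, then $\psi(2\sin\theta)$ equals $\varphi(\theta)$ for $0\le\theta\le\pi/2$, and $\pi-\varphi(\theta)$ for $\pi/2\le\theta\le\pi$. In both cases it is the smaller of these two numbers.

\begin{lemma}
\label{lm:triangle}
Let $T$ be a triangle with circumradius $R\le1$ and side lengths $a,b,c$, in any order. Then
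\[
|T|\le\psi(c)\qquad\mbox{ and }\qquad|T|+\psi(c)\le\psi(a)+\psi(b).
\]
\end{lemma}
\begin{proof}
Write $c=2\sin\theta$, with $\theta\le\pi/2$. The height relative to this side is at most $R+\sqrt{R^2-c^2/4}\le1+\cos\theta$. Thus $|T|\le\sin\theta\,(1+\cos\theta)\le\varphi(\theta)$, which is the first inequality.

Let $\alpha,\beta,\gamma$ be the angles opposite to $a,b,c$. We keep $a,b$ fixed and let $\gamma$ increase. As long as $R\le1$, we have
\[
\frac{d}{d\gamma}\big(|T|+\psi(c)\big)=\frac{a\,b}{2\,R}\left(R\,\cos\gamma+\sqrt{1-\frac{c^2}{4}}\right)\ge0,
\]
because $R\,|\cos\gamma|=\sqrt{R^2-c^2/4}$. Since $R\to+\infty$ as $\gamma\nearrow\pi$, it is enough to prove the second inequality when $R=1$. In this case $|T|=\varphi(\alpha)+\varphi(\beta)+\varphi(\gamma)-\pi$. If $\alpha,\beta\le\pi/2$, then
\[
\psi(a)+\psi(b)-|T|=\pi-\varphi(\gamma)\ge\psi(c).
\]
If instead $\alpha>\pi/2$, then $\psi(a)=\pi-\varphi(\alpha)=\psi(b)+\psi(c)-|T|$. By the first inequality,
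\[
\psi(a)+\psi(b)-\psi(c)-|T|=2\,\big(\psi(b)-|T|\big)\ge0.
\]
The case $\beta>\pi/2$ is symmetric.
\end{proof}

\begin{prop}
\label{prop:bonnesen}
Let $\Omega\in\mathcal{O}_n$. For every smooth open set $E\Subset\Omega$, we have
\[
|E|\le r_\Omega\,P(E)+\hex\,n\,r_\Omega^2.
\]
\end{prop}
\begin{proof}
We assume $r_\Omega=1$.
\vskip.2cm\noindent
{\bf Step 1: unions of triangles.} Consider $p\ge1$ triangles of a triangulation, each with circumradius at most $1$, which are connected through common sides. Call a side {\it free} if it belongs to only one of them, and let $\ell_1,\dots,\ell_q$ be the lengths of the free sides. We claim that the total area is at most
\begin{equation}
\label{complex}
\sum_{i=1}^q\psi(\ell_i)+\frac{\hex}{2}\,(p-q+2).
\end{equation}
We argue by induction on $p$. The case $p=1$ follows from Lemma \ref{lm:triangle}. Let $p\ge2$.

If some triangle has two free sides, we remove it. The remaining family is still connected, the third side becomes free and $p-q$ does not change. The claim then follows from the inductive assumption and the second inequality of Lemma \ref{lm:triangle}.

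Otherwise, $q$ triangles have exactly one free side, and their areas are bounded by the numbers $\psi(\ell_i)$. Each of the other $p-q$ triangles has area at most $\hex/2$. The claim follows again.

\vskip.2cm\noindent
{\bf Step 2: connected sets.} Suppose that $E$ is connected and that $\partial E$ consists of an outer curve and $\nu$ inner curves. We prove that
\begin{equation}
\label{connected}
|E|\le P(E)+\hex\,\nu.
\end{equation}
Let $Z\subset\partial E$ be a finite set which divides $\partial E$ into arcs of length at most $\varepsilon$. For $\varepsilon$ small, the chords of these arcs bound a closed polygon $E_\varepsilon$ with $\nu$ holes. Each point of $E_\varepsilon$ is at distance at most $1+2\,\varepsilon$ from $Z$. Moreover, by smoothness, the closed disk having a chord as a diameter contains no further point of $Z$. Thus the chords are edges of a Delaunay triangulation of $Z$, and $E_\varepsilon$ is a union of $p$ of its triangles, connected through common sides. The free sides are the $q=\#Z$ chords. By summing the angles, we get $p=q+2\,\nu-2$.

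Let $T\subset E_\varepsilon$ be one of these triangles. We check that its circumcenter $o$ lies in $E_\varepsilon$, by an argument familiar in mesh generation (see \cite{Ru}). Suppose that it does not. The segment joining a generic interior point $x$ of $T$ to $o$ then crosses a chord $[a,b]$, at a point of the open circumscribed disk. This disk contains neither $a$ nor $b$. The line through $a$ and $b$ cuts from it a cap which contains $x$, is smaller than a half-disk and has its base inside $[a,b]$. The closure of this cap lies in the closed disk with diameter $[a,b]$. It also contains a vertex of $T$ which is not on the line, and this is a contradiction.

The circumradius of $T$ equals $\mathrm{dist}(o,Z)$, so it is at most $1+2\,\varepsilon$. By rescaling \eqref{complex} and using $\psi(\ell)\le\ell$, we get
\[
|E_\varepsilon|\le(1+2\,\varepsilon)\,P(E_\varepsilon)+(1+2\,\varepsilon)^2\,\hex\,\nu.
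\]
We obtain \eqref{connected} by letting $\varepsilon\searrow0$.

\vskip.2cm\noindent
{\bf Step 3: conclusion.} For a general $E$, we fill those bounded components of $\R^2\setminus\overline E$ which are contained in $\Omega$. This increases the area and decreases the perimeter. Each remaining bounded component meets $\R^2\setminus\Omega$ and has its boundary in $\Omega$, so it contains a hole of $\Omega$. Therefore the components of the new set have at most $n$ inner boundary curves in total. It only remains to sum \eqref{connected} over these components.
\end{proof}

\end{document}
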